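\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,esint,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\IR{\mathbb{R}}
\def\IZ{\mathbb{Z}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\loc{\mathrm{loc}}
\def\TO{\mathrm{TOP}/\mathrm{O}}
\def\BO{\mathrm{BO}}
\def\BTOP{\mathrm{BTOP}}
\def\sm{\mathsf{s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Order Isomorphisms between Sobolev Spaces and Smooth Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\geq1$ be an integer, $p\in(1,\infty)$ and $j=\lfloor(k-1)p\rfloor$. By Theorem \ref{thm:rep}, an order isomorphism between the spaces $W^{k,p}$ of two closed manifolds is a weighted composition with a quasiconformal homeomorphism. Theorem \ref{thm:class} decides when such an isomorphism exists. In every dimension $n\neq4$ this happens if and only if there is a homeomorphism which is a diffeomorphism near the $j$-skeleton. For $n\geq5$ the ordered space $H^2$ therefore determines exactly the homeomorphism type and $H^3$ exactly the PL type, and $W^{k,p}$ distinguishes an exotic $n$-sphere from $S^n$ if and only if $(k-1)p\geq n$. Theorem \ref{thm:atlas} characterizes the closed topological manifolds of dimension at least five which have a bi-Lipschitz atlas of class $W^{k,p}$. All of them have one of class $W^{2,p}$ for $p<3$, which strengthens Sullivan's existence theorem for Lipschitz structures. For $p=3$ only the PL manifolds do.
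\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F(M)$ and $F(N)$ be vector spaces of real functions on two sets $M$ and $N$. A linear bijection $T:F(N)\to F(M)$ is an \emph{order isomorphism} if $T$ and $T^{-1}$ are positive. The obvious candidates are the weighted compositions $Tu=(u\circ\xi)g$ with $\xi:M\to N$ and $g>0$. Two questions arise. Are there other order isomorphisms? And what do $M$ and $N$ have in common if one exists?

For continuous functions on compact Hausdorff spaces, the order determines the space up to homeomorphism (Irving Kaplansky \cite{Kap}). Many other spaces of continuous functions are treated by Denny Leung and Lei Li \cite{LL}. For first order Sobolev spaces on Euclidean open sets the first question was answered in 2008 by Markus Biegert \cite{Bie}, who represented all lattice homomorphisms as weighted compositions. Unweighted compositions had been related to quasiconformal mappings by Vodop'yanov and Gol'dshtein \cite{VG}. The second question has been studied under additional metric hypotheses: Biegert and Nittka \cite{BN} consider isometric operators, and Arendt, Biegert and ter Elst \cite{ABE} consider operators which intertwine heat semigroups.

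Here we answer both questions for the spaces $W^{k,p}$ of every order on closed manifolds of dimension $n\neq4$, using nothing but the order. Put $j:=\lfloor(k-1)p\rfloor$.
\begin{quote}
\emph{The ordered spaces $W^{k,p}(M)$ and $W^{k,p}(N)$ are isomorphic if and only if there is a homeomorphism $M\to N$ which is a diffeomorphism near the $j$-skeleton of a smooth triangulation of $M$} (Theorem \ref{thm:class}).
\end{quote}
So the Sobolev scale passes from the topological to the smooth category one skeleton at a time. The same method shows on which topological manifolds these spaces can be defined.
\begin{quote}
\emph{A closed topological manifold of dimension $n\geq5$ has a bi-Lipschitz atlas whose transition maps preserve $W^{k,p}_\loc$ if and only if its tangent microbundle is stably a vector bundle over the $(j+1)$-skeleton} (Theorem \ref{thm:atlas}).
\end{quote}
For $n\geq5$ the main special cases are as follows.
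\begin{center}
\begin{tabular}{lll}
range & $W^{k,p}$ determines exactly & such an atlas exists exactly on\\ \hline
$(k-1)p<3$ & the homeomorphism type & all topological manifolds\\
$3\leq(k-1)p<7$ & the PL type & PL manifolds\\
$(k-1)p\geq n$ & the diffeomorphism type & smoothable manifolds
\end{tabular}
\end{center}

For $k=1$ the existence statements are due to Dennis Sullivan \cite{Sul}, and his theorem is an ingredient of our proofs. Changes of variables which preserve $W^{k,p}$ are studied by Maz'ya and Shaposhnikova \cite[Section 6.4]{MS}. The closest earlier result known to us is that of Jasun Gong \cite{Gong}. He proved a Schoenflies theorem for locally bi-Lipschitz maps of class $W^{2,p}$ with $p<n$, and observed that exotic spheres rule it out for $p>n=7$. Kondo and Tanaka \cite{KT} smooth bi-Lipschitz maps without Clarke singular points, and a Sobolev version of Whitney's smoothing theorem for atlases appears in \cite[Section 3]{ACR}. Heinonen and Keith \cite{HK} characterize smoothability by cotangent structures with Sobolev frames; see also \cite{Dirac}. Their condition presupposes a vector bundle and is different from ours.

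Several ideas are borrowed. That a $W^{1,p}$-map has a homotopy type on generic $\lfloor p\rfloor$-skeleta is due to White \cite{Whi}, and our mollification argument follows the pattern of Brezis and Nirenberg \cite{BrN}. Homeomorphisms which are singular only along a polyhedron occur in the work of Munkres \cite{Mun} and Siebenmann \cite{Sie}. Compactness combined with local contractibility goes back to Cheeger and Kister \cite{CK}. Working through Whitney balls colour by colour is the technique of Tukia and V\"ais\"al\"a \cite{TV}. Related questions for manifolds of bounded geometry are treated by Attie \cite{Att}.

The plan is the following. Section \ref{sec:pre} collects the quoted results and proves some lemmas on Sobolev functions. Section \ref{sec:smooth} contains the Uniform Smoothing Theorem, which turns a diffeomorphism defined off a closed set into one with scale invariant bounds. In Section \ref{sec:order} we represent order isomorphisms (Subsection \ref{ss:rep}), smooth them near a skeleton (Subsection \ref{ss:skel}) and deduce the classification (Subsection \ref{ss:class}). Topological manifolds are the subject of Section \ref{sec:atlas}. Section \ref{sec:ex} gives examples and says what remains true in dimension four.

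\section{Preliminaries and Setting}\label{sec:pre}

Throughout, $k\geq1$ is an integer, $p\in(1,\infty)$ and $j:=\lfloor(k-1)p\rfloor$. Thus $k\leq j+1$, and $j=0$ only for $k=1$. The letters $M,N$ denote closed connected smooth submanifolds of some $\IR^\nu$ with the induced metrics, and $n:=\dim M$. As charts we use suitable tuples of ambient coordinates. A map into $N$ is of class $W^{k,p}$ if its ambient coordinates are. We write $B(A,r)$ for the open $r$-neighbourhood of $A$, and $B_r:=B(0,r)\subset\IR^n$. ``Near $A$'' means on a neighbourhood of $A$. Isotopies are isotopies through homeomorphisms or embeddings.

\subsection{Ordered Sobolev Spaces}

The real space $W^{k,p}(M)$ carries the almost everywhere order. For $k\geq2$ it is not a vector lattice, so we shall argue in the dual.

\begin{lemma}\label{lem:dual}
Every positive linear operator $T:W^{k,p}(N)\to W^{k,p}(M)$ is continuous. The positive continuous functionals on $W^{k,p}(N)$ are measures, and a measure between $0$ and such a functional is again such a functional.
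\end{lemma}

\begin{proof}
The operator $G:=(1-\Delta)^{-k/2}$ is an isomorphism $L^p(N)\to W^{k,p}(N)$ (Seeley \cite{See}), and it is positive, being subordinated to the heat semigroup. The positive operator $TG:L^p(N)\to L^p(M)$ is continuous \cite[Theorem II.5.3]{Sch}, and the closed graph theorem gives the first claim. Positive distributions are measures, and non-negative smooth functions are dense in the positive cone. Finally, a non-negative measure $\mu$ is a continuous functional if and only if $G\mu\in L^{p'}$, and this passes to smaller measures.
\end{proof}

\subsection{Quasiconformal Mappings}\label{ss:qc}

Let $n\geq2$. A homeomorphism $\xi:M\to N$ of class $W^{1,n}$ is \emph{quasiconformal} if $|D\xi|^n\leq C|J_\xi|$ a.e., where $J_\xi$ is the Jacobian. We use the following standard facts; see V\"ais\"al\"a \cite{Vai}. The inverse is quasiconformal, and $\xi$ is differentiable a.e.\ with $J_\xi\neq0$. If $x_i\to x$, $r_i\to0$ and $d_i:=\diam\xi(B(x_i,r_i))$, then in charts about $x$ and $\xi(x)$ a subsequence of the maps
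\begin{equation}\label{eq:blow}
z\mapsto d_i^{-1}\big(\xi(x_i+r_iz)-\xi(x_i)\big)
\end{equation}
converges locally uniformly, together with the inverses, to a homeomorphism of $\IR^n$. We call the limit a \emph{blow-up along $S$} if all $x_i$ lie in $S$.

\subsection{Results from Topology}

\begin{theorem}[Edwards and Kirby {\cite[Theorem 5.1]{EK}}]\label{thm:EK}
Let $U$ be an open neighbourhood of a compact set $C$ in a manifold $V$ without boundary. For all embeddings $e:U\to V$ close to the inclusion there are isotopies $(e_t)_{t\in[0,1]}$, depending continuously on $e$, with $e_0=e$, $e_1|_C=\id$ and $e_t=e$ off a fixed compact subset of $U$. The isotopy of the inclusion is constant. In particular, close homeomorphisms of closed manifolds are isotopic.
\end{theorem}

\begin{corollary}\label{cor:ext}
For $\tau,\eps>0$ there is $\delta>0$ with the following property. Let $C\supset\IR^n\setminus B_3$ be closed and let $e:B(C,\tau)\to\IR^n$ be an embedding with $|e-\id|\leq\delta$ and $e=\id$ off $B_3$. Then there is a homeomorphism $E$ of $\IR^n$ with $|E-\id|\leq\eps$ and $E=e$ near $C$.
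\end{corollary}

\begin{proof}
Enlarge $C$ to a union $C'$ of closed cubes of a fixed fine grid, so that $C$ lies in the interior of $C'$ and $U:=B(C',\tau/2)\subset B(C,\tau)$. Only finitely many sets $C'$ occur. Apply Theorem \ref{thm:EK} to each of them in $\IR^n\cup\{\infty\}$. Put $E:=e\circ e_1^{-1}$ on $e_1(U)=e(U)$ and $E:=\id$ elsewhere.
\end{proof}

\begin{theorem}[Sullivan \cite{Sul}; see also \cite{TV}]\label{thm:Sul}
Let $n\geq5$. Every closed topological $n$-manifold has an atlas with bi-Lipschitz transition maps. Every homeomorphism between two such Lipschitz manifolds is a uniform limit of bi-Lipschitz homeomorphisms.
\end{theorem}

\begin{theorem}[Kirby and Siebenmann {\cite[Essays I, IV and V]{KS}}]\label{thm:KS}
Let $V$ be a topological manifold without boundary of dimension $n\geq5$.
\begin{enumerate}
\item The fibre $\TO$ of $\BO\to\BTOP$ has finite homotopy groups. There is a fibration $\TO\to\mathrm{TOP}/\mathrm{PL}\simeq K(\IZ/2,3)$ with $6$-connected fibre.
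\item Concordance classes of smooth structures on $V$ correspond to vertical homotopy classes of lifts to $\BO$ of the stable tangent microbundle $V\to\BTOP$. The correspondence is compatible with restriction to open sets. If $V$ is smooth and $C\subset V$ is closed, the classes rel $C$ of structures which agree with the given one near $C$ correspond to $[V\text{ rel }C,\TO]$.
\item If two smooth structures are concordant rel $C$ and $\eps:V\to(0,\infty)$ is continuous, then there is a diffeomorphism between them which is $\eps$-close and isotopic to the identity and equals the identity near $C$.
\end{enumerate}
Statements (2) and (3) hold likewise for PL structures.
\end{theorem}

If $n\geq5$ and $h:M\to N$ is a homeomorphism, we let $\sm(h)\in[M,\TO]$ be the class of the pulled back smooth structure. It depends only on the isotopy class of $h$.

\subsection{Approximation by Polynomials}

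For a vector-valued function $v$ which is integrable near $x\in\IR^n$ let
\[
\omega_m(v;x,r):=\inf_{\deg P\leq m}\fint_{B(x,r)}|v-P|.
\]
The Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
\omega_{k-1}(v;x,r)\leq Cr^{k-n/p}\|D^kv\|_{L^p(B(x,r))}.
\end{equation}

\begin{lemma}\label{lem:camp}
Let $k\geq2$ and let $v$ be integrable near a compact set $S$. If $\omega_{k-1}=o(r+\omega_0)$ as $r=2^{-l}\to0$, uniformly for $x\in S$, then $\omega_1=o(r+\omega_0)$ in the same sense.
\end{lemma}

\begin{proof}
Let $r_l:=2^{-l}$ and let $P_l(z)=\sum_\alpha c_{l,\alpha}(z-x)^\alpha$ realize $\omega_{k-1}(v;x,r_l)$. Put
\[
a_l:=1+\sum_{|\alpha|=1}|c_{l,\alpha}|,\qquad b_l:=\sum_{|\alpha|\geq2}|c_{l,\alpha}|r_l^{|\alpha|-1}.
\]
At radius $r_l$ we have $\omega_0\leq\omega_{k-1}+r_l(a_l+b_l)$, whence $\omega_{k-1}=o(r_l(a_l+b_l))$. All norms on polynomials of degree less than $k$ are equivalent. Comparing $P_l$ with $P_{l+1}$ we thus find $\eps_l\to0$, independent of $x$, with
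\[
|a_{l+1}-a_l|\leq\eps_l(a_l+b_l),\qquad b_{l+1}\leq\tfrac12b_l+\eps_l(a_l+b_l).
\]
Start at an index beyond which $\eps_l\leq1/16$. At that index $a_l+b_l$ is bounded on $S$. As long as $b_l>a_l$, the sum $a_l+b_l\geq1$ decreases by the factor $7/8$. So $t_l:=b_l/a_l\leq1$ after a bounded number of steps. From then on $t_{l+1}\leq\frac47t_l+\frac{16}7\eps_l\leq1$, and $t_l\to0$ uniformly. Hence $\omega_1\leq\omega_{k-1}+r_lb_l=o(r_la_l)$. Finally $r_la_l\leq C(r_l+\omega_0)$, because $P_l$ is within $2\omega_0$ of a constant in the mean.
\end{proof}

\begin{lemma}\label{lem:morrey}
Let $0\leq i\leq(k-1)p$. If $\sum_{l\leq k}\int_{B(x,r)}|D^lv|^p\leq A^pr^{n-i}$ for all $r\leq r_0$, then $\fint_{B(x,r)}|v|\leq CA$ for all $r\leq r_0$, where $C=C(n,k,p,r_0)$.
\end{lemma}

\begin{proof}
By \eqref{eq:poin} we have $\omega_{k-1}\leq CAr$. The best polynomials for the radii $2^{-l}r_0$ and $2^{-l-1}r_0$ therefore differ by at most $CA2^{-l}$ on the smaller ball. The first of them is bounded by $CA$. Sum over $l$.
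\end{proof}

\subsection{General Position}

A closed Lipschitz manifold is equipped with a metric for which the charts are locally bi-Lipschitz, and with its Hausdorff measure.

\begin{lemma}\label{lem:gen}
Let $X$ be a closed Lipschitz $n$-manifold and $0\leq w\in L^1(X)$. Let $i\geq1$ and let $S\subset X$ be a finite union of Lipschitz images of $[0,1]^i$. Then there are bi-Lipschitz homeomorphisms $\Psi$ of $X$, isotopic and arbitrarily close to the identity, such that
\[
\int_{B(x,r)}w=o(r^{n-i})\quad\text{as }r\to0,\text{ uniformly for }x\in\Psi(S).
\]
If $X$ is smooth, $\Psi$ can be taken to be a diffeomorphism.
\end{lemma}

\begin{proof}
Choose finitely many charts with smooth cut-off functions $\chi_a$ such that the interiors of the sets $\{\chi_a=1\}$ cover $X$. For $t=(t_a)_a$ in a small ball $Q$ let $\Psi_t$ be the composition of the maps given in the charts by $y\mapsto y+\chi_a(y)t_a$. For each $x$ there is an index $a$ such that $t_a\mapsto\Psi_t(x)$ is a bi-Lipschitz embedding, uniformly in $x$ and in the other variables.

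Let $\gamma:[0,1]^i\to X$ be Lipschitz and put $F(t):=\int w(\Psi_t\gamma(z))\,dz$. By Fubini's theorem $\|F\|_{L^1(Q)}\leq C\|w\|_1$. Let $t\in\frac12Q$ and $x=\Psi_t\gamma(z_0)$, and let $r$ be small. For $|z-z_0|<r$ the same bi-Lipschitz property gives
\[
r^{-n}\int_{B(x,r)}w\leq C\fint_{B(t,Cr)}w(\Psi_s\gamma(z))\,ds.
\]
Integrating over these $z$, we bound $r^{i-n}\int_{B(x,r)}w$ by a constant times the Hardy--Littlewood maximal function of $F$ at $t$. The quantity
\[
\limsup_{r\to0}\ \sup_{z_0}\ r^{i-n}\int_{B(\Psi_t\gamma(z_0),r)}w
\]
does not change if $w$ is replaced by $(w-A)^+$ with a constant $A$. The weak type $(1,1)$ inequality and $A\to\infty$ show that it vanishes for almost every $t\in\frac12Q$.
\end{proof}

\subsection{Thin Sets and Regular Maps}

In this subsection and in Section \ref{sec:smooth} we assume $j\geq1$ and put $m:=j+1$.

\begin{definition}
A compact subset $Z$ of a Lipschitz $n$-manifold is \emph{thin} if its Assouad dimension is at most $n-j-1$. That is, for each $s>n-j-1$ there is $C$ such that every set $Z\cap B(x,R)$ is covered by $C(R/t)^s$ balls of radius $t$, for all $t\leq R$.

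Let $\rho\geq0$ be a function. A smooth local diffeomorphism $f$ is \emph{regular with respect to $\rho$} on a subset of $\{\rho>0\}$ if, on that set and for some constant $C$,
\begin{equation}\label{eq:reg}
|(Df)^{-1}|\leq C\quad\text{and}\quad|D^if|\leq C\rho^{1-i}\quad(1\leq i\leq m).
\end{equation}
If \eqref{eq:reg} holds with $\rho=1$ and $C=\Lambda$, we call $f$ \emph{$\Lambda$-bounded}.
\end{definition}

Finite unions and bi-Lipschitz images of thin sets are thin. By the chain rule, compositions and inverses of regular maps are regular, provided that the weights are comparable at corresponding points.

\begin{lemma}\label{lem:comp}
Let $j\leq n-1$ and let $f:U\to U'$ be a homeomorphism between open subsets of $\IR^n$. Let $Z\subset U$ be relatively closed, and assume that the compact subsets of $Z$ and of $f(Z)$ are thin. Assume that $f$ is smooth off $Z$ and regular with respect to $\min\{1,\dist(\cdot,Z)\}$ on $L\setminus Z$ for each compact $L\subset U$. Then $f$ is locally bi-Lipschitz, and composition with $f$ and with $f^{-1}$ preserves $W^{k,p}_\loc$.
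\end{lemma}

\begin{proof}
Almost every line parallel to a coordinate axis misses $Z$ and $f(Z)$. Hence both sets are removable for smooth functions with $L^p$-derivatives, and $f$ and $f^{-1}$ are locally Lipschitz. The hypotheses are now symmetric in $f$ and $f^{-1}$.

Let $Y\subset\IR^n$ be thin and $1\leq i\leq k-1$. Choose $t>1$ with $ipt<j+1$. Thinness gives $\fint_B\dist(\cdot,Y)^{-ipt}\leq CR^{-ipt}$ for all balls $B$ of radius $R$. This is the Fefferman--Phong condition, under which the Riesz potential of order $i$ maps $L^p$ into $L^p(\dist(\cdot,Y)^{-ip}dx)$; see Sawyer and Wheeden \cite[Theorem 1]{SW}. Therefore
\[
\|\dist(\cdot,Y)^{-i}v\|_p\leq C\|D^iv\|_p\qquad(v\in C_c^\infty(\IR^n)).
\]
Let $u$ be smooth with support in a fixed compact subset of $U'$, and let $Y$ be a sufficiently large compact part of $f(Z)$, together with one point. Off $Z$ we have
\[
|D^l(u\circ f)|\leq C\sum_{i=1}^l\big(\dist(\cdot,Y)^{i-l}|D^iu|\big)\circ f\qquad(1\leq l\leq k).
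\]
Thus $\|u\circ f\|_{W^{k,p}}\leq C\|u\|_{W^{k,p}}$, and the claim follows by density.
\end{proof}

\begin{lemma}\label{lem:whit}
Let $j\leq n-2$, let $Z\subset\IR^n$ be thin and non-empty, and let $W'\Subset W$ be open. Then there are a thin set $Z'$ with $Z\subset Z'\subset Z\cup W$ and a set $Y$ with $W'\setminus Z'\subset Y\subset W\setminus Z$, such that $Y$ has the homotopy type of a complex of dimension at most $j$.
\end{lemma}

\begin{proof}
Take a Whitney decomposition of $\IR^n\setminus Z$. Subdivide its cubes a fixed number of times, so that the union $P$ of the closed cubes meeting $\overline{W'}$ lies in $W$. Triangulate $P$ with a bounded number of simplices per cube and let $S$ be the $(n-j-1)$-skeleton. Then $Y:=P\setminus S$ deformation retracts onto the subcomplex of the barycentric subdivision spanned by the barycentres of the simplices of dimension at least $n-j$. This subcomplex has dimension at most $j$.

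The set $Z':=Z\cup S$ is compact. Let $s>n-j-1$ and $t\leq R$, and consider a ball of radius $R$. The cubes of side at most $t$ lie in $B(Z,Ct)$, so their union meets the ball in a set covered by $C(R/t)^s$ balls of radius $t$. At most $C(R/\ell)^s$ cubes of side $\ell\in[t,R]$ meet the ball, and each contributes $C(\ell/t)^{n-j-1}$ balls to a covering of $S$. The sum over dyadic $\ell$ is at most $C(R/t)^s$. The boundedly many larger cubes contribute $C(R/t)^{n-j-1}$ balls each. So $Z'$ is thin.
\end{proof}

\section{Uniform Smoothing Theorem}\label{sec:smooth}

Theorem \ref{thm:KS} produces diffeomorphisms without any control of their derivatives. We now obtain this control from the finiteness of the groups $\pi_i(\TO)$. In the next lemma it is essential that $\delta$ does not depend on $\Lambda$.

\begin{lemma}\label{lem:local}
Let $n\geq5$, $L\geq1$ and $\tau,\eps\in(0,\frac12]$. There is $\delta>0$ such that for every $\Lambda$ there is $\Lambda'$ with the following property. Let $f:B_6\to\IR^n$ be a smooth embedding within $\delta$ of an $L$-bi-Lipschitz map. Let $A\subset\overline B_3$ be compact, and let $f$ be $\Lambda$-bounded on $B(A,\tau)$. Then there is a diffeomorphism $\theta$ of $\IR^n$ with $\theta=\id$ off $B_3$ and $|\theta-\id|\leq\eps$, such that $f\circ\theta$ is $\Lambda'$-bounded on $\overline B_2\cup A$.
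\end{lemma}

\begin{proof}
Put $\lambda:=\tau/10$; we may assume $\eps<\lambda$. Let $\delta_0<\lambda$ be given by Corollary \ref{cor:ext} for $\lambda$ and $\eps/4$, and put $\delta:=\delta_0/(100L)$. Suppose that for some $\Lambda$ there are pairs $(f_i,A_i)$ for which the conclusion fails with constants $\Lambda'=\Lambda_i\to\infty$.

\smallskip\noindent{\bf Step 1:} Comparison with one member of the sequence.
After adding constants and passing to a subsequence we may assume the following.
\begin{itemize}
\item There is a compact set $A\subset\overline B_3$ with $A_i\subset A\subset B(A_i,\lambda)$ for all $i$.
\item All $f_i$ are within $2\delta$ of one $L$-bi-Lipschitz map.
\item The $f_i$ converge in $C^1$ on $B(A,8\lambda)$. (Recall that $m\geq2$.)
\end{itemize}
By a degree argument $f_1(B_5)\subset f_i(B_6)$. So $e_i:=f_i^{-1}\circ f_1$ is a smooth embedding of $B_5$, and $|e_i-\id|\leq4L\delta$. On $B(A,7\lambda)$ the $e_i$ are bounded in $C^m$. If we discard sufficiently many initial terms before naming $f_1$, they are also as $C^1$-close to the identity there as we wish. This follows from the inverse function theorem and the injectivity of $f_i$.

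Choose a cut-off function $\chi$ which equals $1$ on $B(A,5\lambda)\cap B_{2+5\lambda}$ and is supported in $B(A,6\lambda)\cap B_{2+6\lambda}$. Then the maps $\zeta_i:=\id+\chi\cdot(e_i-\id)$ are diffeomorphisms of $\IR^n$ which are $\Lambda''$-bounded for one constant $\Lambda''$.

\smallskip\noindent{\bf Step 2:} Extension to homeomorphisms.
Let $D:=\overline B_2\cup A\cup(\IR^n\setminus B_3)$. Define $\hat e_i$ on $B(D,5\lambda)$ by
\[
\hat e_i:=e_i\ \text{ on }B_{2+5\lambda},\qquad\hat e_i:=\zeta_i\ \text{ on }B(A,5\lambda)\cup\{|z|>3-5\lambda\}.
\]
The two definitions agree on the overlap. Two points of $B(D,4\lambda)$ with the same image are less than $\lambda$ apart, so they lie in one of the two pieces and coincide. Let $C$ be a union of closed cubes of a fine grid with $B(D,2\lambda)\subset C\subset B(D,3\lambda)$. Corollary \ref{cor:ext} gives homeomorphisms $E_i$ of $\IR^n$ with $|E_i-\id|\leq\eps/4$ and $E_i=\hat e_i$ near $C$.

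\smallskip\noindent{\bf Step 3:} The pigeonhole principle.
Let $\Sigma_i$ be the pull-back of the standard smooth structure under $E_i$. It is standard near $C$. Since $\IR^n/C$ is a finite CW complex, Theorem \ref{thm:KS} shows that there are only finitely many concordance classes rel $C$. So there is an index $l$ such that $\Sigma_i$ is concordant to $\Sigma_l$ rel $C$ for infinitely many $i$. For these $i$ choose diffeomorphisms $\psi_i:(\IR^n,\Sigma_l)\to(\IR^n,\Sigma_i)$ with $\psi_i=\id$ near $C$ and $|\psi_i-\id|\leq\eps/4$. Then
\[
\theta_i:=E_i\circ\psi_i\circ E_l^{-1}
\]
is a diffeomorphism for the standard structure, it is $\eps$-close to the identity, and it is the identity off $B_3$. Near $\overline B_2$ we have $\theta_i=e_i\circ e_l^{-1}$, that is, $f_i\circ\theta_i=f_l$. Near $A$ we have $\theta_i=\zeta_i\circ\zeta_l^{-1}$. Hence $f_i\circ\theta_i$ is $\Lambda'$-bounded on $\overline B_2\cup A$ with $\Lambda'$ independent of $i$, a contradiction.
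\end{proof}

\begin{theorem}[Uniform Smoothing Theorem]\label{thm:ust}
Let the following be given.
\begin{enumerate}
\item A Riemannian manifold $V$ without boundary of dimension $n\geq5$, and a bounded Lipschitz function $\rho:V\to[0,\infty)$ with zero set $Z$.
\item Finitely many locally bi-Lipschitz embeddings $h_b:O_b\to\IR^n$ of open sets $O_b\subset V$, and compact sets $K_b\subset O_b$.
\end{enumerate}
Then for every $\eps>0$ there is $\delta>0$ with the following property. Let $f_b:O_b\setminus Z\to\IR^n$ be smooth embeddings with $|f_b-h_b|\leq\delta\rho$, such that each $f_b\circ f_{b'}^{-1}$ is regular with respect to $\rho\circ f_{b'}^{-1}$. Then there is a diffeomorphism $\theta$ of $V\setminus Z$, equal to the identity off a compact subset of $V$, such that $\dist(\theta(x),x)\leq\eps\rho(x)$ for all $x$ and each $f_b\circ\theta$ is regular with respect to $\rho$ on $K_b\setminus Z$.
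\end{theorem}

\begin{proof}
Fix $\kappa>0$ so small that the following holds for all $b$ and $x\in K_b\setminus Z$. The ball $B(x,100\kappa\rho(x))$ lies in a fixed compact subset of $O_b$, normal coordinates on it are $2$-bi-Lipschitz, and $\rho/\rho(x)\in[\frac12,2]$ on it. We may assume $\eps\leq\kappa$. Choose points $x_\alpha\in K_{b(\alpha)}\setminus Z$ such that, with $r_\alpha:=\kappa\rho(x_\alpha)$, the balls $B(x_\alpha,r_\alpha)$ cover $\bigcup_bK_b\setminus Z$ and the balls $B(x_\alpha,r_\alpha/5)$ are disjoint. Colour the indices with finitely many colours $1,\dots,q$ so that the balls $B(x_\alpha,7r_\alpha)$ of one colour are disjoint. Put $t_c:=2-c/q$.

We construct diffeomorphisms $\theta_0=\id,\theta_1,\dots,\theta_q$ of $V\setminus Z$ with $\dist(\theta_c(x),x)\leq\eps_c\rho(x)$, such that $f_{b(\beta)}\circ\theta_c$ is regular on $\overline B(x_\beta,t_cr_\beta)$ for all $\beta$ of colour at most $c$, with one constant. Let $\alpha$ have colour $c+1$ and consider
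\[
F_\alpha(z):=r_\alpha^{-1}f_{b(\alpha)}\big(\theta_c(\exp_{x_\alpha}(r_\alpha z))\big),\qquad z\in B_6.
\]
This map is within $C(\delta+\eps_c)$ of an $L$-bi-Lipschitz map, where $C$ and $L$ depend only on the data in (1) and (2). Let $A\subset\overline B_3$ correspond to the union of the balls $\overline B(x_\beta,t_{c+1}r_\beta)$ of colour at most $c$. The induction hypothesis and the regularity of the transition maps show that $F_\alpha$ is $\Lambda$-bounded on $B(A,1/(5q))$, with $\Lambda$ independent of $\alpha$.

Lemma \ref{lem:local} now gives a diffeomorphism supported in $\overline B(x_\alpha,3r_\alpha)$. Let $\theta_{c+1}$ be $\theta_c$ precomposed with all these diffeomorphisms. Their supports are disjoint and locally finite in $V\setminus Z$. Regularity is gained on the balls of colour $c+1$. On the smaller balls of earlier colours it is retained: outside the supports nothing has changed, and inside them we use the bound on $A$ and the transition maps.

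The closeness required in Lemma \ref{lem:local} does not depend on $\Lambda$. So we can choose $\eps_q:=\eps$, then $\eps_{q-1},\dots,\eps_1$ in this order, and finally $\delta$. The map $\theta:=\theta_q$ has the stated properties.
\end{proof}

\section{Order Isomorphisms}\label{sec:order}

\subsection{Representation}\label{ss:rep}

\begin{theorem}\label{thm:rep}
Let $T:W^{k,p}(N)\to W^{k,p}(M)$ be an order isomorphism. Then $\dim N=n$. If $n\geq2$, there are a quasiconformal homeomorphism $\xi:M\to N$ and a function $g\in W^{k,p}(M)$ such that
\[
Tu=(u\circ\xi)g\qquad\text{for all }u\in W^{k,p}(N).
\]
Moreover, $\xi$ and $\xi^{-1}$ are of class $W^{k,p}$, and
\begin{equation}\label{eq:weight}
C^{-1}|J_\xi|^{1/p-k/n}\leq g\leq C|J_\xi|^{1/p-k/n}\quad\text{a.e.}
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:dual} both $T$ and $T^{-1}$ are continuous. Put $g:=T1$ and $h:=T^{-1}1$.

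\smallskip\noindent{\bf Step 1:} The formula for smooth $u$.
Let $\lambda$ be the volume measure of $M$ and $\mu:=T^*\lambda$. The adjoint $T^*$ maps the order interval $[0,\lambda]$ onto $[0,\mu]$. By Lemma \ref{lem:dual}, the formula $T^*(f\lambda)=(Rf)\mu$ therefore defines a unital order isomorphism $R:L^\infty(\lambda)\to L^\infty(\mu)$. Such a map is multiplicative. For $u\in C^\infty(N)$ and $f\in L^\infty(\lambda)$ we get
\[
\int_M f\,Tu\,d\lambda=\int_N u\,Rf\,d\mu=\int_NR(fR^{-1}u)\,d\mu=\int_Mf\,(R^{-1}u)\,g\,d\lambda.
\]
Let $y_1,\dots,y_\nu$ be the ambient coordinates and $\xi:=(R^{-1}y_l)_l$. By the Weierstrass theorem $R^{-1}u=u\circ\xi$ for all $u\in C(\IR^\nu)$. The choice $u=\dist(\cdot,N)$ shows that $\xi$ takes its values in $N$.

Thus $Tu=(u\circ\xi)g$ for smooth $u$. Since $T$ is onto, $g>0$ a.e. By density $T(\varphi u)=(\varphi\circ\xi)Tu$ for smooth $\varphi$ and all $u$. In particular $\xi_l=T(y_lh)\in W^{k,p}(M)$. In the same way $T^{-1}v=(v\circ\eta)h$ for smooth $v$, with a map $\eta:N\to M$ of class $W^{k,p}$.

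\smallskip\noindent{\bf Step 2:} The maps $\xi$ and $\eta$ are inverse to each other a.e.
If $v=Tu$ with $u$ smooth, then $g\nabla v-v\nabla g=g^2\nabla(u\circ\xi)$ lies a.e.\ in the span of $\nabla\xi_1,\dots,\nabla\xi_\nu$. By density $g\nabla v-v\nabla g$ lies in this span for all $v\in W^{k,p}(M)$. Take for $v$ the constant $1$ and the coordinate functions. It follows that $D\xi$ has rank $n$ a.e. Hence $n\leq\dim N$, and equality holds by symmetry.

Up to a null set, $M$ is a countable union of sets on which $\xi$ is Lipschitz, and the area formula holds on these sets \cite[3.1.8 and 3.2.5]{Fed}. As $J_\xi\neq0$ a.e., preimages of null sets are null. The same is true for $\eta$. So the formulas for $T$ and $T^{-1}$ extend to all functions. Composing them gives $g\cdot(h\circ\xi)=1$, $\eta\circ\xi=\id$ and $\xi\circ\eta=\id$ a.e. Consequently $\int_M(u\circ\xi)|J_\xi|=\int_Nu$ for $u\geq0$, and $D\eta\circ\xi=(D\xi)^{-1}$ a.e.

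\smallskip\noindent{\bf Step 3:} The distortion inequality.
Complexify $T$ and apply it to $u_t:=\psi e^{ity_l}$ with $\psi\in C^\infty(N)$. As $t\to\infty$ we have $\|u_t\|_{W^{k,p}}\leq t^k(C\|\psi\|_p+o(1))$. Weak derivatives agree a.e.\ with approximate derivatives, which obey the product and chain rules. Since $Tu_t=e^{it\xi_l}T\psi$, we get $t^{-k}|\nabla^kTu_t|\to|T\psi||\nabla\xi_l|^k$ a.e. By Fatou's lemma
\[
\int_M|\psi\circ\xi|^pg^p|\nabla\xi_l|^{kp}\leq C\int_N|\psi|^p=C\int_M|\psi\circ\xi|^p|J_\xi|.
\]
Since $\psi$ is arbitrary and $\xi$ is invertible up to null sets, we obtain the first of the inequalities
\[
g^p|D\xi|^{kp}\leq C|J_\xi|,\qquad g^{-p}|(D\xi)^{-1}|^{kp}\leq C|J_\xi|^{-1}.
\]
The second is the first one for $T^{-1}$. Their product gives $|D\xi||(D\xi)^{-1}|\leq C$. Hence $|D\xi|^n\leq C|J_\xi|$, and \eqref{eq:weight} follows. In particular $\xi$ and $\eta$ are of class $W^{1,n}$. By a change of variables and approximation, composition with either of them preserves $W^{1,n}\cap L^\infty$.

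\smallskip\noindent{\bf Step 4:} Continuity for $n\geq2$.
(Compare \cite{VG}.) Fix $x\in M$ and a small $\eps>0$. Morrey's inequality on spheres gives
\[
\int_0^{r_0}\big(\operatorname{osc}_{\partial B(x,r)}\xi\big)^n\,\frac{dr}r\leq C\int_M|D\xi|^n<\infty.
\]
So there are arbitrarily small $r$ for which the trace of $\xi$ on $\partial B(x,r)$ has values in some ball $B(y,\eps)$. Let $u\in C^\infty(N)$ vanish exactly on $\overline B(y,\eps)$. Then $v:=1_{B(x,r)}\,(u\circ\xi)$ belongs to $W^{1,n}(M)$. Therefore $v\circ\eta=1_Au\in W^{1,n}(N)$, where $A:=\eta^{-1}(B(x,r))$. So $1_A$ is a Sobolev function on the connected set $N\setminus\overline B(y,\eps)$, and hence constant there. The volume of $A$ tends to $0$ with $r$, so the constant is $0$ for small $r$. This means $\xi\in\overline B(y,\eps)$ a.e.\ on $B(x,r)$.

Thus $\xi$ has a continuous representative, and so has $\eta$. They are inverse homeomorphisms, and they are quasiconformal by Step 3.
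\end{proof}

\subsection{Smoothing near a Skeleton}\label{ss:skel}

In this subsection $n\geq2$, the operator $T$ and the maps $\xi$, $\eta=\xi^{-1}$, $g$ are as in Theorem \ref{thm:rep}, and $K$ is the $j$-skeleton of a smooth triangulation of $M$. For $j\geq n$ this means $K=M$.

\begin{lemma}\label{lem:linear}
There is a diffeomorphism $\Psi$ of $M$, isotopic to the identity, such that all blow-ups of $\xi$ along $\Psi(K)$ are linear.
\end{lemma}

\begin{proof}
If $k=1$, then $K$ is finite and we move it into the set where $\xi$ is differentiable with $J_\xi\neq0$. Let $k\geq2$ and $j':=\min\{j,n\}$. Choose $u_l\in C^\infty(N)$ with $\|1-Tu_l\|_{W^{k,p}}\leq4^{-l}$. Write $|v|_k:=\sum_{i\leq k}|\nabla^iv|$ and put
\[
w:=|\xi|_k^p+\big(|\eta|_k^p\circ\xi\big)|J_\xi|+\sum_{l\geq1}2^{lp}|1-Tu_l|_k^p\in L^1(M).
\]
By Lemma \ref{lem:gen} there is $\Psi$ such that
\begin{equation}\label{eq:small}
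\int_{B(x,r)}w=o(r^{n-j'})\quad\text{uniformly for }x\in S:=\Psi(K).
\end{equation}
Let $\xi_\infty$ be a limit of the maps \eqref{eq:blow} with $x_i\in S$. After passing to a subsequence we are in one of two cases.

\smallskip\noindent{\bf Case 1:} $d_i\geq cr_i$ for some $c>0$.
By \eqref{eq:poin} and \eqref{eq:small} we have $\omega_{k-1}(\xi;x,r)=o(r^{k-j'/p})=o(r)$ on $S$. Given $R\geq1$, choose dyadic $s_i\in[Rr_i,2Rr_i]$. Then $\omega_0(\xi;x_i,s_i)=O(d_i)$, and Lemma \ref{lem:camp} gives $\omega_1(\xi;x_i,s_i)=o(r_i+d_i)=o(d_i)$. Hence $\xi_\infty$ is affine on $B_R$. As $\xi_\infty(0)=0$, it is linear.

\smallskip\noindent{\bf Case 2:} $d_i/r_i\to0$.
We first show that this forces $kp=n$. If $kp>n$, then $g$ is bounded, so $|J_\xi|\geq c$ by \eqref{eq:weight}. If $kp<n$, then \eqref{eq:small} and Lemma \ref{lem:morrey} give $\fint_{B(x,r)}|1-Tu_l|\leq C2^{-l}$ for $x\in S$, small $r$ and all $l$. Fix $l$ with $C2^{-l}\leq\frac12$. Since $|Tu_l|\leq\|u_l\|_\infty g$, we obtain $\fint_{B(x,r)}g\geq c$. By \eqref{eq:weight} and Jensen's inequality, $\fint_{B(x,r)}|J_\xi|\geq c'$. In both situations $\xi(B(x_i,r_i))$ has volume at least a constant times $r_i^n$, contrary to $d_i/r_i\to0$.

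So let $kp=n$; then $n-j'\geq p$. We work with $\eta$. For $y=\xi(x)\in\xi(S)$ and small $s$ put $r:=\diam\eta(B(y,s))$. Since blow-ups of $\eta$ are not constant, compactness gives $r\leq C\omega_0(\eta;y,s)$. By \eqref{eq:poin}, a change of variables and \eqref{eq:small},
\[
\omega_{k-1}(\eta;y,s)\leq C\Big(\int_{B(x,Cr)}w\Big)^{1/p}=o(r^{(n-j')/p})=o(\omega_0(\eta;y,s)).
\]
For dyadic $s_i\in[Rd_i,2Rd_i]$, Lemma \ref{lem:camp} now yields $\omega_1(\eta;\xi(x_i),s_i)=o(d_i+r_i)=o(r_i)$. Hence $\xi_\infty^{-1}$ is linear.
\end{proof}

\begin{theorem}\label{thm:skel}
The map $\xi$ is isotopic to a homeomorphism which is a diffeomorphism near $K$.
\end{theorem}

\begin{proof}
Let $S:=\Psi(K)$ be as in Lemma \ref{lem:linear}. It suffices to prove the claim with $S$ in place of $K$ and then to compose with $\Psi$.

\smallskip\noindent{\bf Step 1:} Mollification.
Let $\Pi$ be the nearest point projection onto $N$, and let $0\leq\beta\in C_c^\infty(-1,1)$ with $\beta(0)>0$. For small $r$ define the smooth map
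\[
f_r(x):=\Pi\left(\frac{\int_M\beta(|x-z|^2/r^2)\,\xi(z)\,dz}{\int_M\beta(|x-z|^2/r^2)\,dz}\right).
\]
Suppose that the maps \eqref{eq:blow} converge, with $x_i\in S$. Under the same rescaling, the kernels of $f_{r_i}$ converge smoothly to an even convolution kernel of mass one, and $\Pi$ converges smoothly to the orthogonal projection onto a tangent space of $N$. The blow-up is linear, so this convolution reproduces it. Hence the rescaled maps $f_{r_i}$ converge in $C^1_\loc$ to the same linear isomorphism as the rescaled $\xi$.

By compactness we conclude the following as $r\to0$, uniformly for $x\in S$. The map $f_r$ is a smooth embedding on $B(x,10r)$, and $e:=\xi^{-1}\circ f_r$ moves the points of this ball by $o(r)$. In particular $e$ is an embedding on $B(S,8r)$.

\smallskip\noindent{\bf Step 2:} Extension of $e$.
Let $(x_\alpha)$ be a maximal $r$-separated subset of $S$. Colour it with $q$ colours, $q$ independent of $r$, so that the balls $B(x_\alpha,4r)$ of one colour are disjoint. Put $t_c:=2-c/q$. We construct homeomorphisms $\Theta_0=\id,\dots,\Theta_q$ of $M$ which move points by $o(r)$, such that $\Theta_c^{-1}\circ e=\id$ on all balls $\overline B(x_\beta,t_cr)$ of colour at most $c$.

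Let $\alpha$ have colour $c+1$ and use normal coordinates at $x_\alpha$, scaled by $1/r$. Let $A\subset\overline B_3$ correspond to the union of the balls $\overline B(x_\beta,t_{c+1}r)$ of colour at most $c$. Put $C:=\overline B_2\cup A\cup(\IR^n\setminus B_3)$ and $\tau:=1/(10q)$. The map which equals $\Theta_c^{-1}\circ e$ on $B_{2+\tau}$ and the identity on the rest of $B(C,\tau)$ is an embedding, because $\Theta_c^{-1}\circ e=\id$ on $B(A,\tau)$. It is $o(1)$-close to the inclusion. Corollary \ref{cor:ext} extends its restriction to $C$ to a homeomorphism $E_\alpha$ which is $o(1)$-close to the identity and supported in $\overline B_3$. Let $\Theta_{c+1}$ be $\Theta_c$ precomposed with all these $E_\alpha$.

In the end $\xi\circ\Theta_q=f_r$ near $S$. For small $r$ the homeomorphism $\Theta_q$ is isotopic to the identity by Theorem \ref{thm:EK}.
\end{proof}

\subsection{Classification}\label{ss:class}

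We come to the main theorem.

\begin{theorem}\label{thm:class}
Let $n\neq4$ and let $K$ be the $j$-skeleton of a smooth triangulation of $M$. Then $W^{k,p}(M)$ and $W^{k,p}(N)$ are order isomorphic if and only if there is a homeomorphism $M\to N$ which is a diffeomorphism near $K$.

More precisely, for $n\geq5$ and a homeomorphism $h:M\to N$ the following are equivalent.
\begin{enumerate}
\item $h$ is isotopic to the map $\xi$ of an order isomorphism $W^{k,p}(N)\to W^{k,p}(M)$.
\item $h$ is isotopic to a homeomorphism which is a diffeomorphism near $K$.
\item The restriction of $\sm(h)$ to $K$ is null-homotopic.
\item $h$ is isotopic to a bi-Lipschitz homeomorphism $f$ such that $u\mapsto u\circ f$ maps $W^{k,p}(N)$ onto $W^{k,p}(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Homeomorphic smooth manifolds of dimension at most three are diffeomorphic (see \cite{Mun}). So for $n\leq3$ the first assertion follows from Theorem \ref{thm:rep}. For $n\geq5$ it follows from that theorem and the equivalence. The implication {\bf(1)$\Rightarrow$(2)} is Theorem \ref{thm:skel}, while {\bf(2)$\Rightarrow$(3)} and {\bf(4)$\Rightarrow$(1)} are immediate.

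{\bf(3)$\Rightarrow$(4)}. By Theorems \ref{thm:Sul} and \ref{thm:EK} we may assume that $h$ is bi-Lipschitz. This settles the case $k=1$. If $j\geq n$, then $h$ is isotopic to a diffeomorphism by Theorem \ref{thm:KS}. Let $1\leq j\leq n-1$, and let $Z$ be the union of the simplices of the barycentric subdivision which do not meet $K$. This polyhedron has dimension $n-j-1$, so $Z$ and $h(Z)$ are thin. Put $\rho:=\dist(\cdot,Z)$.

Since $M\setminus Z$ deformation retracts onto $K$, the class $\sm(h)$ is trivial on $M\setminus Z$. By Theorem \ref{thm:KS}, for each $\delta>0$ there is a diffeomorphism
\[
f_0:M\setminus Z\to N\setminus h(Z)\qquad\text{with}\qquad\dist(f_0(x),h(x))\leq\delta\rho(x).
\]
Choose finitely many charts $\varphi_b$ of $N$, open sets $U_b$ which are relatively compact in their domains, and compact sets $L_b\subset U_b$ which cover $N$. For small $\delta$ we can apply Theorem \ref{thm:ust} with
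\[
O_b:=h^{-1}(U_b),\qquad K_b:=h^{-1}(L_b),\qquad h_b:=\varphi_b\circ h,\qquad f_b:=\varphi_b\circ f_0.
\]
Put $f:=f_0\circ\theta$ on $M\setminus Z$ and $f:=h$ on $Z$. Then $\dist(f(x),h(x))\leq C(\eps+\delta)\rho(x)$. So $f$ is a homeomorphism, and it is isotopic to $h$ if $\eps$ and $\delta$ are small. It is regular off $Z$ and $f(Z)=h(Z)$. Lemma \ref{lem:comp}, applied in charts, gives (4).
\end{proof}

\begin{corollary}\label{cor:class}
Let $n\geq5$. The spaces $W^{k,p}(M)$ and $W^{k,p}(N)$ are order isomorphic if and only if $M$ and $N$ are
\begin{enumerate}
\item homeomorphic, in case $(k-1)p<3$;
\item PL homeomorphic, in case $3\leq(k-1)p<7$;
\item diffeomorphic, in case $(k-1)p\geq n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The space $\TO$ is $2$-connected, which gives (1). Let $3\leq j\leq6$. By Theorem \ref{thm:KS}(1), the restriction $\sm(h)|_K$ is trivial if and only if its image in $H^3(K;\IZ/2)$ vanishes. The restriction $H^3(M;\IZ/2)\to H^3(K;\IZ/2)$ is injective. So the condition says that $h$ is isotopic to a PL homeomorphism. In case (3) we have $K=M$.
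\end{proof}

\section{Sobolev Spaces on Topological Manifolds}\label{sec:atlas}

\begin{theorem}\label{thm:atlas}
For a closed topological manifold $X$ of dimension $n\geq5$ the following are equivalent.
\begin{enumerate}
\item $X$ has an atlas with locally bi-Lipschitz transition maps, composition with which preserves $W^{k,p}_\loc$.
\item $X$ has an atlas whose transition maps are locally bi-Lipschitz and of class $W^{k,p}_\loc$.
\item For every finite simplicial complex $K$ of dimension at most $j+1$ and every continuous $\gamma:K\to X$, the pull-back under $\gamma$ of the tangent microbundle is stably isomorphic to a vector bundle.
\end{enumerate}
In that case one atlas serves in (1) for all pairs $(k',p')$ with $(k'-1)p'<j+1$.
\end{theorem}

\begin{proof}
For $k=1$ all three statements are true, by Theorem \ref{thm:Sul} and because $\TO$ is connected. Let $k\geq2$. For {\bf(1)$\Rightarrow$(2)} compose with the coordinate functions.

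\smallskip
{\bf(2)$\Rightarrow$(3)}. Choose finitely many charts $\varphi_a:U_a\to\IR^n$ and open sets $U_a'\Subset U_a''\Subset U_a$ such that the $U_a'$ cover $X$. Let
\[
w:=\sum_{a,b}1_{U_a''\cap U_b''}\,|D^k(\varphi_a\circ\varphi_b^{-1})|^p\circ\varphi_b\in L^1(X).
\]
A Lipschitz manifold is a Lipschitz neighbourhood retract \cite{LV}, so we may assume that $\gamma$ is Lipschitz. Subdivide $K$ so that each simplex $\sigma$ is mapped into some $U'_{a(\sigma)}$. By Lemma \ref{lem:gen} we may assume that $\int_{B(x,r)}w=o(r^{n-j})$ uniformly on the image of the $j$-skeleton. For dyadic $r$ and $z\in\sigma$ consider the rescaled chart
\[
c_{\sigma,z}:=r^{-1}\big(\varphi_{a(\sigma)}-\varphi_{a(\sigma)}(\gamma(z))\big).
\]
If $\sigma\neq\sigma'$ and $z\in\sigma\cap\sigma'$, then $z$ lies in the $j$-skeleton. By \eqref{eq:poin}, Lemma \ref{lem:camp} and the Lipschitz bound, $c_{\sigma,z}\circ c_{\sigma',z}^{-1}$ is then uniformly $o(1)$-close to a linear map on each fixed ball, as $r\to0$. These linear maps and their inverses are uniformly bounded.

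We correct the charts by induction on $\dim\sigma$. We seek $t_{\sigma,z}=e_{\sigma,z}\circ c_{\sigma,z}$, where $(e_{\sigma,z})_{z\in\sigma}$ is a continuous family of embeddings of a ball which fix $0$ and are $o(1)$-close to the inclusion. We require that all transition maps $t_{\sigma,z}\circ t_{\sigma',z}^{-1}$ be linear on a ball. The radii of these balls may decrease at each of the finitely many steps, but they do not depend on $r$.

For vertices take $e_{\sigma,z}=\id$. Suppose that the proper faces of $\sigma$ have been treated. Their linear transition maps define a vector bundle $E$ over $\partial\sigma$, and their charts combine to charts $t_z$ near $\gamma(z)$ with values in $E_z$. Let $L_z:\IR^n\to E_z$ be the $L^2$-projection of $t_z\circ c_{\sigma,z}^{-1}$ onto the linear maps, taken on a fixed small ball. It is continuous in $z$, it is $o(1)$-close to $t_z\circ c_{\sigma,z}^{-1}$, and it is invertible with uniform bounds. Put
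\[
e_{\sigma,z}:=L_z^{-1}\circ t_z\circ c_{\sigma,z}^{-1}\qquad(z\in\partial\sigma).
\]
This family is $o(1)$-close to the inclusion. By Theorem \ref{thm:EK}, its restriction to a smaller ball contracts to the inclusion through embeddings which are $o(1)$-close to the inclusion. Subtracting their values at $0$, we obtain an extension over $\sigma$ which fixes $0$. On $\partial\sigma$ we have $t_{\sigma,z}=L_z^{-1}\circ t_z$, as required.

For small $r$ the $t_{\sigma,z}$ trivialize the pulled back microbundle over the simplices, with linear transition maps. So it is isomorphic to a vector bundle.

\smallskip
{\bf(3)$\Rightarrow$(1)}. Let $\BO\to Y\to\BTOP$ be the Moore--Postnikov factorization in which the first map has $j$-connected fibre and the fibre of the second has no homotopy above degree $j$. The manifold $X$ has the homotopy type of a finite complex \cite[Essay III]{KS}. By (3), the map $X\to\BTOP$ lifts to $Y$ over the $(j+1)$-skeleton of this complex, and hence over all of $X$.

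Pull back $\BO\to Y$ along such a lift. We obtain a fibration over $X$ with $j$-connected fibre. By Theorem \ref{thm:KS}, a section over an open set gives a smooth structure on that set, and homotopic sections give concordant structures. If $j\geq n-1$, there is a global section and $X$ is smoothable. So let $j\leq n-2$.

By Theorem \ref{thm:Sul} we may regard $X$ as a Lipschitz manifold. Cover it by finitely many bi-Lipschitz charts $\varphi_a:U_a\to\IR^n$ with contractible domains. Over $U_a$ there is a section $s_a$, and the smooth structure which it defines is concordant to the one given by $\varphi_a$. Below, \emph{shrinking} means replacing each $U_a$ by a relatively compact open subset so that $X$ remains covered.

\smallskip\noindent{\bf Step 1:} After shrinking, there are a non-empty thin set $Z$ and a section over $X\setminus Z$ which is homotopic to $s_a$ over $U_a\setminus Z$ for every $a$.

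Start with a point for $Z$ and with the section $s_1$. Suppose that a section $s$ with the stated property has been found over $P\setminus Z$, where $P:=\bigcup_{b<a}U_b$. Shrink, and denote the new sets by primes. Apply Lemma \ref{lem:whit} in the chart $\varphi_a$ to $P'\cap U_a'\Subset P\cap U_a$. (Only the part of $Z$ near the closure of the smaller set matters.) Two sections of a fibration with $j$-connected fibre are homotopic over any complex of dimension at most $j$. So we get a thin set $Z'\supset Z$ such that $s$ and $s_a$ are homotopic over $(P'\cap U_a')\setminus Z'$. Evaluate the homotopy at the time given by a partition of unity subordinate to $\{P',U_a'\}$. This glues $s$ and $s_a$ to a section over $(P'\cup U'_a)\setminus Z'$, which is homotopic to $s$ over $P'\setminus Z'$ and to $s_a$ over $U_a'\setminus Z'$. The induction continues.

\smallskip\noindent{\bf Step 2:} Regular transition maps.

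Let $\Sigma$ be the resulting smooth structure on $X\setminus Z$, and put $\rho:=\dist(\cdot,Z)$. By Theorem \ref{thm:KS}(3), for each $\delta>0$ there are homeomorphisms $\psi_a:U_a\to\varphi_a(U_a)$ with $|\psi_a-\varphi_a|\leq\delta\rho$ which are $\Sigma$-diffeomorphisms off $Z$. We modify them one at a time.

Suppose that the transition maps among the $\psi_b$ with $b<a$ are regular. Apply Theorem \ref{thm:ust} to $V:=\varphi_a(U_a)$, the weight $\rho\circ\varphi_a^{-1}$ and the maps
\[
h_b:=\varphi_b\circ\varphi_a^{-1},\qquad f_b:=\psi_b\circ\psi_a^{-1}\qquad(b<a).
\]
Here $O_b$ is the image under $\varphi_a$ of $U_a\cap U_b$ after one shrinking, and $K_b$ is the closure of this image after a second one. Extend $\theta$ by the identity on $\varphi_a(Z)$ and replace $\psi_a$ by $\theta^{-1}\circ\psi_a$. After a third shrinking, the transition maps among the $\psi_b$ with $b\leq a$ are regular.

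All shrinkings and all the data $h_b,O_b,K_b$ can be fixed in advance. We then choose the tolerances in Theorem \ref{thm:ust} from the last chart backwards, and $\delta$ last of all. Throughout, $\psi_a=\varphi_a$ on $Z$. So the final transition maps satisfy the hypotheses of Lemma \ref{lem:comp}, which proves (1). The construction involves only $j$, and this gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:atlas}
Let $X$ be a closed topological manifold of dimension $n\geq5$. An atlas as in Theorem \ref{thm:atlas} exists
\begin{enumerate}
\item always, in case $(k-1)p<3$;
\item if and only if $X$ has a PL structure, in case $3\leq(k-1)p<7$;
\item if and only if $X$ is smoothable, in case $(k-1)p\geq n-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:KS}(1), there is no obstruction to a lift to $\BO$ over a complex of dimension at most three. Over a complex of dimension at most seven the only obstruction is the Kirby--Siebenmann class in $H^4(\,\cdot\,;\IZ/2)$. This class is detected on the $4$-skeleton, and it vanishes on $X$ exactly if $X$ has a PL structure. Statement (3) was obtained in the proof above.
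\end{proof}

\section{Examples and Remarks}\label{sec:ex}

\begin{example}[Exotic spheres]
Let $\Sigma$ be a smooth manifold which is homeomorphic but not diffeomorphic to $S^n$, $n\geq5$. Then $W^{k,p}(\Sigma)$ and $W^{k,p}(S^n)$ are order isomorphic if and only if $(k-1)p<n$. Indeed, for $j<n$ the $j$-skeleton lies in the contractible complement of a point, so condition (3) of Theorem \ref{thm:class} holds. Write $H^k:=W^{k,2}$. For Milnor's exotic $7$-spheres \cite{Mil}, the ordered spaces $H^1,\dots,H^4$ are those of the standard sphere, and $H^5$ is not.
\end{example}

\begin{example}[Manifolds without triangulation]
By Corollary \ref{cor:atlas}, every closed topological manifold of dimension at least five has one bi-Lipschitz atlas which defines the spaces $W^{2,p}$ for all $p<3$, and in particular $H^2$. This includes the manifolds without any triangulation, whose existence was proved by Manolescu \cite{Man}. Patch the Euclidean metrics of the charts with a partition of unity built from smooth cut-off functions in the charts. The result is a uniformly positive Riemannian metric whose coefficients lie in $L^\infty\cap W^{1,p}$ for all $p<3$. Its Christoffel symbols are square integrable, so its curvature exists as a distribution in every chart.
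\end{example}

\begin{remark}[Dimension four]
Theorems \ref{thm:rep} and \ref{thm:skel} hold for $n=4$ as well. So the ordered space $W^{k,p}(M)$ of a closed $4$-manifold determines its diffeomorphism type whenever $(k-1)p\geq4$; for instance, $H^3(M)$ does. For all $k$ and $p$ it determines the quasiconformal type. Donaldson and Sullivan \cite{DS} found homeomorphic closed smooth $4$-manifolds which are not quasiconformally equivalent. Hence Corollary \ref{cor:class}(1) is false in dimension four. We do not obtain a classification for $n=4$ and $(k-1)p<4$.
\end{remark}

\begin{remark}
Theorem \ref{thm:atlas} concerns existence only. We make no claim about the uniqueness of such atlases beyond what Theorem \ref{thm:class} says about smooth ones.
\end{remark}

\end{document}
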